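\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title{Cohomology of the moduli spaces of numerically polarized Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
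We determine the intersection cohomology of the Baily--Borel compactification of the moduli space of numerically polarized Enriques surfaces, for every polarization. All these spaces are quotients of the moduli space with level 2 structure, whose intersection cohomology we describe as a bigraded representation of $\OO^+_{10}(\FF_2)$. It has odd classes in degrees 7, 9, 11 and 13. The proof compares the Euler characteristic with a lower bound for the even cohomology, coming from theta series of $E_8$, and an upper bound for the odd cohomology, coming from Borcherds' form and Arthur's classification.
\end{abstract}

\maketitle

\section{Introduction}

Enriques surfaces with a given numerical polarization $h$ are parametrized by an open subset of a ten-dimensional orthogonal modular variety $M_h$ (see \cite{GH16}). These varieties have been enumerated in \cite{DH23}, but little is known about their topology. The first cohomological result is due to Fortuna \cite{For20}, who found the intersection Betti numbers of a GIT compactification in degree 2 and suggested a comparison with the other compactifications. In this article we compute the intersection cohomology of the Baily--Borel compactification $M_h^{BB}$ for all $h$.

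The varieties $M_h$ have a common cover. Let $\calD$ be the period domain of the lattice $N=U\oplus U(2)\oplus E_8(-2)$ and let $A=N^\vee/N$. We set
$$G:=\OO(A)\cong \OO^+_{10}(\FF_2),\qquad \Gamma:=\ker\big(\OO^+(N)\twoheadrightarrow G\big),\qquad X:=\Gamma\backslash\calD .$$
An open subset of $X$ parametrizes Enriques surfaces with a level 2 structure. The group $A$ is the reduction modulo 2 of the Enriques lattice $U\oplus E_8(-1)$. Hence the Weyl group $W_h$ of the root system $R_h$ of $h^\perp$ maps to $G$, and $M_h=X/W_h$. This gives 87 conjugacy classes of subgroups of $G$, and $X$ itself occurs for a polarization of degree 1240 (\cite{GH16}, \cite{DH23}).

The computation in \cite{For20} uses Kirwan's method, which requires an explicit GIT model. For most $h$ none is available, so we use automorphic forms. Bergeron, Millson and M\oe glin \cite{BMM17} described the low degree cohomology of orthogonal modular varieties by theta lifts, and we borrow from them the use of poles of $L$-functions. Their results do not reach the degrees close to the middle one. Our plan of matching an Euler characteristic against a list of automorphic representations comes from work in level one (\cite{Tai17}, \cite{CL19}), which led for instance to the intersection cohomology of the Satake compactification of $\mathcal{A}_g$ for small $g$ (see Ta\"ibi's appendix to \cite{HT18}). The new difficulty here is the ramification at the prime 2.

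Let $P^{p,q}\subset IH^{p+q}(X^{BB})$, for $p+q\le 10$, be the primitive classes of type $(p,q)$. The symbols $[\alpha;\beta]$ and $[\alpha;\beta]_a$ below are Harish-Chandra labels of irreducible representations of $G$, recalled in Section \ref{sec:local}. The irreducible representation $\vartheta$ is defined in Section \ref{sec:even}, and $\epsilon$ is the non-trivial character of $G$.

\begin{theorem}\label{thm:main}
The non-zero intersection Betti numbers of $X^{BB}$ up to the middle degree are
\begin{center}
\begin{tabular}{r|cccccccc}
$i$&0&2&4&6&7&8&9&10\\ \hline \rule{0pt}{2.5ex}
$\dim IH^i(X^{BB})$&1&156&6820&93620&1736&314092&12960&358360
\end{tabular}
\end{center}
The non-zero representations $P^{p,q}\cong P^{q,p}$ of $G$ are
\begin{center}\small
\begin{tabular}{c|l|l}
$(p,q)$&$P^{p,q}$&dimension\\ \hline \rule{0pt}{2.5ex}
$(0,0)$&$[5;-]$&$1$\\
$(1,1)$&$[3;-]_1$&$155$\\
$(2,2)$&$[41;-]+[32;-]$&$340+6324$\\
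$(3,3)$&$[2;1]_1+[1;2]_1$&$13020+73780$\\
$(4,4)$&$[4;1]+[3;2]+[31;1]+[21;2]+[22;1]+\vartheta$&$186+2108+14756+42160+50592+110670$\\
$(5,5)$&$\epsilon\otimes([3;2]+[21;2])$&$2108+42160$\\[1ex]
$(7,0)$&$\epsilon\otimes[1;-]_2$&$868$\\
$(9,0)$&$\epsilon\otimes([5;-]+[4;1])$&$1+186$\\
$(8,1)$&$\epsilon\otimes([3;-]_1+[21;-]_1)$&$155+5270$
\end{tabular}
\end{center}
\end{theorem}

Taking invariants settles every polarization.

\begin{theorem}\label{thm:polarized}
For every numerical polarization $h$ and all $p+q\le10$,
$$IH^{p,q}(M_h^{BB})\cong\bigoplus_{j\ge0}\big(P^{p-j,q-j}\big)^{W_h}.$$
In particular:
\begin{enumerate}[(i)]
\item $IH^i(M_h^{BB})=0$ for $i=1,3,5$, every class of even degree has type $(p,p)$, and $M_h$ has geometric genus zero;
\item $IH^{9,0}(M_h^{BB})\neq0$ if and only if $R_h$ is of type $kA_1$ for some $k\geq 0$.
\end{enumerate}
\end{theorem}

Section \ref{sec:background} describes the cusps of $X$ and proves a vanishing statement based on Borcherds' form. In Section \ref{sec:euler} we compute the Euler characteristic of $IH^*(X^{BB})$. Section \ref{sec:local} contains the representation theory at the prime 2. The even cohomology is bounded from below in Section \ref{sec:even} and the odd cohomology from above in Section \ref{sec:odd}. The difference of the two bounds turns out to equal the Euler characteristic, so both are attained (Section \ref{sec:end}).

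The upper bound uses Arthur's classification \cite{Art13}, as extended to inner forms by Ta\"ibi \cite{Tai19}. The results assumed in \cite{Art13} are supplied by the preprints \cite{AGIKMS} and \cite{HD26}.

\subsection*{Notation and conventions}
Cohomology has complex coefficients, and Hodge types are those of $L^2$-harmonic forms. The orbifold Euler characteristic of an arithmetic group $Z$ is $e(Z)$. We put $E=E_8\otimes\CC$. For $p\ge q$ and $p+q\le8$, we write $F_{p,q}$ for the irreducible representation of $\OO(E)$ whose diagram has two columns, of lengths $p$ and $q$. We abbreviate $F_r=F_{r,r}$, and write $F^{10}_{p,q}$ for the analogue for $\OO(10)$. Normalized parabolic induction is denoted by $\times$ and $\rtimes$, the absolute value by $\nu$, and the unramified quadratic character of $\QQ_2^*$ by $\xi$.

\section{Background on the level 2 cover}\label{sec:background}

\subsection{Lattices and cusps}\label{subsec:lattice}
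We follow Allcock \cite{All00} and divide the form of $N$ by 2. Then $I_0:=2N^\vee$ becomes an even lattice with dual $N$, and $N/I_0\cong(\ZZ/2)^2$. The three intermediate lattices are unimodular. One of them is the odd lattice $I=I_{2,10}$. The other two, $L$ and $L'$, are even. We have $\OO(N)=\OO(I)$, and the $(-2)$-vectors of $N$ are the $(-1)$-vectors of $I$. Their reflections lie in $\Gamma$ and exchange $L$ with $L'$. We call the corresponding hyperplanes of $\calD$ \emph{mirrors}. Two distinct mirrors which meet are orthogonal.

If $w\in I/2I$ is the characteristic class, then $A\cong w^\perp/w$. Similarly $N=L+\ZZ\frac{u}{2}$ for a non-zero isotropic class $u\in L/2L$, and $A\cong u^\perp/u$. We record that
$$|G|=1054\cdot64\cdot|W(E_8)|.$$

The group $\OO^+(N)$ has two orbits of isotropic lines and two of isotropic planes. They split into $\Gamma$-orbits according to the isotropic subspace which they cut out in $A$ (see \cite{All00}, \cite{DH23}). The result is in the table, where $C=\{\pm1\}^8$ is the group of sign changes of $D_8^\vee$ and $\widetilde\OO^+$ is the stable orthogonal group.
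\begin{center}
\begin{tabular}{l|r|l|l}
cusp&number&splitting of $N$&Levi group\\ \hline \rule{0pt}{2.8ex}%
point&1&$U\oplus\big(U(2)\oplus E_8(-2)\big)$&$\widetilde\OO^+(U(2)\oplus E_8(-2))$\\
point&527&$U(2)\oplus\big(U\oplus E_8(-2)\big)$&$\widetilde\OO^+(U\oplus E_8(-2))$\\
curve of type I&527&$\big(U\oplus U(2)\big)\oplus E_8(-2)$&$\Gamma_0(2)\times\{\pm1\}$\\
curve of type II&23715&$U(2)^2\oplus D_8^\vee(-2)$&$\Gamma(2)\times C$
\end{tabular}
\end{center}
We write $Q_1$, $Q_2$ and $Q_0$ for the parabolic subgroups fixing an isotropic line, plane and flag.

The primitive part of the exterior algebra of the symplectic space $\CC^2\otimes E$ is $\bigoplus\Sym^{p-q}\CC^2\otimes F_{p,q}$. The $C$-invariants of this algebra are $(\CC\oplus\wedge^2\CC^2)^{\otimes8}$, and $C$ acts by $\det$ only on $(\CC^2)^{\otimes8}$, in degree 8. Therefore
\begin{equation}\label{eq:Cinv}
F_{p,q}^C=0\ \ (p\ne q),\qquad F_r^C=S^{(8-r,r)},\qquad (F_r\otimes\det)^C=0\ \ (r\le3).
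\end{equation}
Here $S^{(8-r,r)}$ is the Specht module of $\mathfrak S_8$, of dimension $1,7,20,28,14$ for $r=0,\dots,4$.

\subsection{Automorphic description}\label{subsec:auto}
Let $H=\OO(N\otimes\QQ)$, let $K=\prod_pK_p$ with $K_p=\widetilde\OO(N\otimes\ZZ_p)$, and let $K_\infty=\SO(2)\times\OO(10)$. The lattice $N$ is alone in its genus, $\OO(N)\to G$ is onto, and $\widetilde\OO(N)\not\subset\OO^+(N)$. So $X=H(\QQ)\backslash H(\mathbb A)/K_\infty K$. Zucker's conjecture (\cite{Loo88}, \cite{SS90}) and \cite{BC83} give
\begin{equation}\label{eq:L2}
IH^*(X^{BB})=\bigoplus_{\pi\subset L^2_{\rm disc}(H)}H^*(\mathfrak h,K_\infty;\pi_\infty)\otimes\pi_f^K .
\end{equation}
The twist of an automorphic representation by $\det$ at an even number of places is automorphic. We need two facts from \cite{VZ84}.
\begin{enumerate}[(A)]
\item Let $r\le 4$, and let $\pi_\infty$ be unitary, with trivial infinitesimal character, containing the $K_\infty$-type $1\otimes F^{10}_{r,r}$. Then $\pi_\infty$ has cohomology in the bidegrees $(i,i)$ for $r\le i\le10-r$. Since $\wedge^5\CC^{10}\cong\wedge^5\CC^{10}\otimes\det$, the twist $\pi_\infty\otimes\det$ has cohomology in bidegree $(5,5)$.
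\item The irreducible unitary representations with odd cohomology are the $\calB_{p,q}$, where $p\ge5$ and $k=10-p-q\in\{1,3,5\}$. They are attached to Levi subgroups with non-compact factor $\mathrm U(1,k)$. The representation $\calB_{p,q}$ contains $F^{10}_{p,q}$, and its cohomology consists of one line in each bidegree $(p+i,q+i)$ and $(q+i,p+i)$, $0\le i\le k$. It is the Langlands subrepresentation of
\begin{equation}\label{eq:standard}
D_{p-q+1}\,\nu^{-k/2}\rtimes F_{p-1,q},
\end{equation}
where $D_m$ is the discrete series of $\GL_2(\mathbb R)$ of weight $m$.
\end{enumerate}

Borcherds \cite{Bor96} constructed a modular form $\Phi$ of weight 4 for $\OO^+(N)$ which vanishes exactly along the mirrors, to order one. It restricts cusp forms as follows.

\begin{lemma}\label{lem:lefschetz}
Let $\pi$ be cuspidal, spherical at all odd primes, and assume that $\pi_\infty$ has cohomology in a degree $i<10$. Then $K_2$ acts by $\det$ on no non-zero vector of $\pi_2$.
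\end{lemma}

\begin{proof}
Let $X'=(\Gamma\cap\SO(N))\backslash\calD$, a double cover of $X$. Such a vector gives a non-zero anti-invariant class in $IH^i(X'^{BB})$. Being cuspidal, it comes from $H^i_c(X')$ by \cite{Bor81}. The covering involution fixes the image $Y$ of the mirrors pointwise, so the class comes from $H^i_c(X'\smallsetminus Y)$. Now $X'\smallsetminus Y$ is open in the affine variety $\Omega=X'^{BB}\smallsetminus\{\Phi=0\}$. Hence the class comes from $IH_c^i(\Omega)$, which is zero by Artin's vanishing theorem.
\end{proof}

\section{The Euler characteristic}\label{sec:euler}

In this Section we prove the following.

\begin{prop}\label{prop:euler}
$\sum_i(-1)^i\dim IH^i(X^{BB})=1099\cdot1054=1158346$.
\end{prop}

\subsection{General setting}
By \cite{GHM94}, $IH^*(X^{BB})$ is the middle weighted cohomology of the reductive Borel--Serre compactification. Its strata $X_Q$ are indexed by the $\Gamma$-classes of rational parabolic subgroups $Q$, including $H$. The cohomology sheaves along $X_Q$ are given by a truncation $H^*(\mathfrak n_Q)_+$ of the cohomology of the nilradical. This is proved for neat groups, and follows for $\Gamma$ by taking invariants. So the number we want is
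$$\sum_Q\chi_c\big(X_Q,H^*(\mathfrak n_Q)_+\big).$$
Let $(x,y)$ denote the $\rho$-shifted weights of the split torus. The truncation keeps $x>0$ for $Q_1$, $x+y>0$ for $Q_2$, and both for $Q_0$. Thus
$$H^*(\mathfrak n_1)_+=\bigoplus_{j\le4}\wedge^j\CC^{10},\qquad H^*(\mathfrak n_2)_+=\bigoplus_{p,q}\Sym^{p-q}\CC^2\otimes F_{p,q},$$
in degrees $j$ and $p+q$. For $Q_0$, each summand of $H^*(\mathfrak n_2)_+$ yields two copies of $F_{p,q}$, in degrees $p+q$ and $p+q+1$, with weights $(5-q,4-p)$ and $(4-p,5-q)$. The second is kept only for $p\le3$. Hence the alternating sum of $H^*(\mathfrak n_0)_+$ is $\sum_{p\ge4}(-1)^{p+q}F_{p,q}$.

For an arithmetic group $\Delta$ with symmetric space $Y$ and a representation $F$, we use Brown's formula \cite{Bro82} in the form
\begin{equation}\label{eq:brown}
\chi_c(\Delta\backslash Y,F)=\sum_{\gamma}(-1)^{\dim_{\mathbb R} Y^\gamma}e(Z_\Delta(\gamma))\,\mathrm{tr}(\gamma\mid F).
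\end{equation}
The sum is over the conjugacy classes of elements of finite order.

\subsection{The interior}

\begin{lemma}\label{lem:torsion}
Up to sign, the elements $\gamma\in\Gamma$ of finite order are the following.
\begin{enumerate}[(a)]
\item $\gamma$ is $-1$ on a negative definite unimodular summand $S$ of $I$, and $1$ on $S^\perp$. Here $S(-1)$ is $\ZZ^k$ or $E_8\oplus\ZZ^j$.
\item $\gamma$ is $-1$ on a summand $E_8(-1)$ of $L$ and $1$ on its complement, and both components of $u$ are non-zero; or the same holds with $L'$.
\item $I=I'\oplus I''$, with $\gamma^2=-1$ on $I'$ and $\gamma^2=1$ on $I''$, and one of the following holds:
\begin{itemize}
\item[(c1)] $I'=\ZZ^2(-1)$, and the eigenlattices in $I''$ are $U\oplus\langle2\rangle$ and $E_7(-1)$;
\item[(c2)] $I'=\ZZ^2$, and the eigenlattices in $I''$ are $\langle-2\rangle$ and $\langle-2\rangle\oplus E_8(-1)$;
\item[(c3)] $I'$ is the Hermitian $\ZZ[i]$-lattice $\langle1\rangle\oplus\langle-1\rangle$, and $\gamma=\pm1$ on $I''=E_8(-1)$.
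\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
The listed elements act trivially on $w^\perp/w$ or on $u^\perp/u$, so they lie in $\Gamma$.

Let $\gamma\in\Gamma$ be an involution. Its eigenlattices in $N$ are 2-elementary for the original form, because $(1\pm\gamma)N^\vee\subset N$. Their images in $N/I_0$ are orthogonal, so one of the two images is a proper subspace. That eigenlattice lies in $I$, $L$ or $L'$. It is then unimodular for the halved form, and it splits off. As $\gamma$ fixes a point of $\calD$, one eigenlattice is negative definite. If $\gamma$ splits $L$ and a component of $u$ vanishes, then one summand lies in $I_0$ and $\gamma$ also splits $I$. Otherwise $\gamma$ splits neither $I$ nor $L'$. This gives (a) and (b).

Suppose now that $\gamma^2\neq1$. On $w^\perp\subset I/2I$ we have $\gamma x\in x+\FF_2w$, so $\gamma^2$ is trivial there. The only non-trivial isometry of $I/2I$ with this property is $x\mapsto x+(x,w)w$, and it does not preserve norms modulo 4. Hence $\gamma^2\equiv1$ modulo 2, which gives the splitting $I=I'\oplus I''$. For the same reason, the image of $\gamma-1$ on $I/2I$ is a plane containing $w$. On $I'/2I'$ the rank of $\gamma-1$ is half the rank of $I'$.

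If $I'$ has rank 4, then $\gamma\equiv1$ on $I''/2I''$, so $I''$ is even and we obtain (c3). If $I'$ has rank 2, then the signature of $I''$ is $\pm2$ modulo 8, and $\gamma$ acts on $I''/2I''$ as the transvection in the characteristic class. The two eigenlattices then span the even sublattice of $I''$. They are even of determinant $\pm2$, so their signatures are $\pm1$ modulo 8. This leaves (c1) and (c2).
\end{proof}

\begin{lemma}\label{lem:interior}
$\chi_c(X)=1296\cdot1054$.
\end{lemma}

\begin{proof}
We pair $\gamma$ with $-\gamma$, choosing the one which acts by $1$ or $i$ on its fixed period lines. A conjugacy class of $\OO^+(N)$ with centraliser $Z$ then contributes $|G|\,e(Z/{\pm1})$ to \eqref{eq:brown}. We need the values
\begin{center}
\begin{tabular}{c|ccccc}
$\Lambda$&$U^2$&$I_{2,2}$&$U\oplus\langle2\rangle$&$I_{2,1}$&$I_{2,0}$\\ \hline \rule{0pt}{2.5ex}
$e(\OO^+(\Lambda)/{\pm1})$&$1/72$&$1/16$&$-1/6$&$-1/4$&$1/2$
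\end{tabular}
\end{center}
Indeed, the first four groups contain $\mathrm{PSL}_2(\ZZ)^2$, $(\Gamma_0(2)/{\pm1})^2$, $\mathrm{PSL}_2(\ZZ)$ and $\Gamma_0(2)/{\pm1}$ with index $2,4,1,2$. Also $\mathrm{PU}(1,1;\ZZ[i])$ is the triangle group $(2,4,\infty)$, so $e(\mathrm U(1,1;\ZZ[i])/{\pm1})=-1/8$.

The elements with $S=\ZZ^k(-1)$ contribute the Euler characteristic of the orbifold $Z_k$ which parametrizes a set of $k$ mirrors with a common point, modulo $\Gamma/{\pm1}$. Let $v_k$ be the degree of the Hodge line bundle on $Z_k$. The quasi-pullback of $\Phi$ to $Z_k$ has weight $k+4$ and vanishes simply along the remaining mirrors. For $k\le7$ the boundary has codimension at least 2, so $(k+1)v_{k+1}=(k+4)v_k$. By Hirzebruch--Mumford proportionality, $Z_k$ contributes
$$(-1)^k\Big(\Big\lfloor\frac{10-k}2\Big\rfloor+1\Big)\binom{k+3}3v_0\qquad(k\le8).$$
For $k=8$ this is $330v_0$. It is also $\frac{|G|}{2^88!}(\frac1{16}+\frac1{72})=330\cdot1054$, since $S^\perp$ is $I_{2,2}$ or $U^2$. Hence $v_0=1054$. All contributions, divided by 1054, are as follows.
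\begin{center}
\begin{tabular}{l|l|r}
(a), $\ZZ^k$ with $k\le8$&$6-20+50-80+140-168+252-240+330$&$270$\\
(a), $\ZZ^9$ and $\ZZ^{10}$&$240\cdot(-1/4)+12\cdot(1/2)$&$-54$\\
(a), $E_8\oplus\ZZ^j$&$64/16-32/4+8/2$&$0$\\
(b)&$64\,(135\cdot9+120\cdot6)/72$&$1720$\\
(c1)&$64\cdot(240/4)\cdot(-1/6)$&$-640$\\
(c2), two classes&$2\cdot64/8$&$16$\\
(c3), two classes&$2\cdot64\cdot(-1/8)$&$-16$
\end{tabular}
\end{center}
In (b) we fixed the splitting $L=E_8(-1)\oplus U^2$ and counted the isotropic classes $u$ with both components non-zero. This is legitimate because $\OO^+(L)$ is transitive on splittings and on non-zero isotropic classes. The total is 1296.
\end{proof}

\subsection{The boundary}

\begin{lemma}\label{lem:points}
The strata of type $Q_1$ contribute $(-448+735)\cdot1054$.
\end{lemma}

\begin{proof}
These strata are quotients of hyperbolic 9-space. If $\gamma$ fixes a point with tangent space $T$, its trace on $\sum_{j\le4}(-1)^j\wedge^j(\CC\oplus T)$ is its trace on $\wedge^4T$. Fixed loci of odd dimension at least 3 contribute zero to \eqref{eq:brown}.

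At the first cusp the group is the level 2 subgroup of $\OO^+(U\oplus E_8(-1))$, of index $|G|$. Its non-trivial torsion elements are $-1$ on a summand $E_8(-1)$. They fix a line and have trace 14. We get $-14\,|G|/(2|W(E_8)|)=-448\cdot1054$.

At the other 527 cusps the group has index $|W(E_8)|/2$ in $\OO^+(I_{1,9})$. The proof of Lemma \ref{lem:torsion} applies to it, and gives the types (a), (b) and (c1) with one summand $U$ removed. By \cite{RT97},
$$e(\OO^+(I_{1,n}))=-\tfrac18,\ \ \tfrac1{1920},\ \ -\tfrac1{414720},\ \ \tfrac{17}{1393459200}\qquad(n=2,4,6,8),$$
while $\OO^+(I_{1,1})$ and $\OO^+(U)$ have order 2. Sorting the involutions by the multiplicity $k$ of the eigenvalue $-1$, we find
\begin{center}
\begin{tabular}{c|cccccc|c}
$k$&1&3&5&7&8&9&order 4\\ \hline \rule{0pt}{2.5ex}
$\sum\pm e(Z(\gamma))$&$17/8$&$-35/2$&$189/4$&$-135/2$&$-263/2$&$17/8$&$30$\\
trace&$14$&$-6$&$6$&$-14$&$14$&$126$&$56$
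\end{tabular}
\end{center}
For $k=8$ the terms are $135/4$ from $\ZZ^8$, $1/4$ from $E_8$, and $(135\cdot2+120)/4$ from (b), all with negative sign. For $k=9$ they are $15/8$ and $1/4$. Each cusp therefore contributes 1470, and $527\cdot1470=735\cdot1054$.
\end{proof}

\begin{lemma}\label{lem:curves}
The strata of types $Q_2$ and $Q_0$ contribute $(146-630)\cdot1054$.
\end{lemma}

\begin{proof}
Consider a boundary curve with Levi group $\Delta\times B$ and with $c$ cusps. Only even $p-q$ matter, since $-1\in B$. For even $k$ we have $\chi(\Delta,\Sym^k)=-2s_{k+2}-c$, where $s_m=\dim S_m(\Delta)$ for $m>2$ and $s_2=-1$. The curve and its $c$ strata of type $Q_0$ thus give
$$-2\sum_{p,q} s_{p-q+2}\dim F_{p,q}^B-c\sum_{p\le3}\dim F_{p,q}^B .$$
The dimensions of $F_0,\dots,F_4$ are $1,35,300,840,588$. Those of $F_{2,0},F_{3,1},F_{6,0},F_{7,1},F_{8,0}$ are $28,350,28,35,1$. In type I we have $c=2$, $s_4=s_6=0$ and $s_8=s_{10}=1$, which gives $2\cdot1764-2\cdot64-2\cdot1554=292$. In type II we have $c=3$, and \eqref{eq:Cinv} gives $2\cdot70-3\cdot56=-28$. It remains to multiply by 527 and by 23715.
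\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:euler}]
Add up Lemmas \ref{lem:interior}, \ref{lem:points} and \ref{lem:curves}: $1296-448+735+146-630=1099$.
\end{proof}

\section{Representations at the prime 2}\label{sec:local}

We first recall the Hecke algebras which control the $K_2$-fixed vectors. We then treat theta lifts and Langlands parameters, and identify the level 2 automorphic forms of $E_8$.

\subsection{General setting}\label{subsec:hecke}
Let $L_m$ be the split even unimodular $\ZZ_2$-lattice with hyperbolic basis $e_1,f_1,\dots,e_m,f_m$. Set
$$V_m=L_m\otimes\QQ_2,\qquad H_m=\OO(V_m),\qquad G_m=\OO(L_m/2L_m)=\OO_{2m}^+(\FF_2).$$
The determinant induces the character $\epsilon$ of $G_m$. For a representation $\pi$ of $H_m$, let $\bar\pi$ be the $G_m$-module of vectors fixed by the congruence subgroup of level 2. Let $\Res$ and $\Ind$ denote Harish-Chandra restriction and induction between $G_m$ and $G_{m-1}$. By \cite{MP96}, taking invariants under pro-unipotent radicals of parahoric subgroups turns Jacquet functors into Harish-Chandra restriction.

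We identify $L\otimes\ZZ_2=L_6$ and $u=e_1$, so that $G=G_5$. Let $s_0$ be the reflection exchanging $e_1/2$ and $f_1$. The group $K_2$ is generated by $s_0$ and by the preimage of the unipotent radical of the stabiliser of $e_1$ in $G_6$. Hence
\begin{equation}\label{eq:K2}
\pi^{K_2}=(\Res\bar\pi)^{s_0=1},\qquad(\pi\otimes\det)^{K_2}=\epsilon\otimes(\Res\bar\pi)^{s_0=-1}.
\end{equation}

We need the following cuspidal representations $\kappa_a$ of $G_{2|a|}$.
\begin{itemize}
\item $\kappa_0$ is the trivial representation of $G_0$.
\item $\kappa_1$ is the non-trivial character of $G_2$ which is trivial on transvections.
\item $\kappa_2=\wedge^2E$ is a representation of $G_4=W(E_8)/{\pm1}$, extending the cuspidal unipotent representation of degree 28.
\item $\kappa_{-a}=\kappa_a\otimes\epsilon$ for $a=1,2$.
\end{itemize}
Let $\hat\kappa_a$ be the supercuspidal representation of $H_{2|a|}$ compactly induced from $\kappa_a$.

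By \cite{Mor93}, the irreducible subquotients of $\chi_1\times\dots\times\chi_n\rtimes\hat\kappa_a$, with $\chi_i$ unramified, correspond to the simple modules of an affine Hecke algebra of type $\widetilde C_n$. Its generators are $T_0=s_0$ and positive multiples $T_1,\dots,T_n$ of the double cosets of the transpositions $(i,i+1)$ and of the reflection $e_n\leftrightarrow f_n$. They satisfy
$$T_0^2=1,\qquad(T_i-2^{1/2})(T_i+2^{-1/2})=0\quad(0<i<n),\qquad(T_n-2^a)(T_n+2^{-a})=0 .$$
To check the sign in the last relation, note that $T_n-T_n^{-1}=2^{-2|a|}\sum_t\kappa_a(t)$, where $t$ runs over the transvections. The sum is 6 for $a=1$ and 60 for $a=2$.

A \emph{weight} of a representation is a tuple $(\chi_1(2),\dots,\chi_n(2))$ such that $\chi_1\otimes\dots\otimes\chi_n\otimes\hat\kappa_a$ occurs in its Jacquet module. The weights are the joint eigenvalues of the Bernstein elements
$$X_1=T_0\,T_1\cdots T_n\cdots T_1,\qquad X_{i+1}=T_i^{-1}X_iT_i^{-1}.$$

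The simple modules of $\langle T_1,\dots,T_n\rangle$ are labelled by the bipartitions $\lambda=(\alpha;\beta)$ of $n$. So are the corresponding representations $[\lambda]_a$ of $G_{n+2|a|}$; we omit the index $a=0$. The \emph{entry} of the box in row $i$ and column $j$ is $2^{a+j-i}$ in $\alpha$, and $-2^{-a+j-i}$ in $\beta$. Restriction removes a box in all possible ways, and $T_1\cdots T_n\cdots T_1$ acts on each summand by the entry of the removed box (see \cite[Chapter 10]{GP00}).

Every dimension in this paper follows from the generic degree formula, which can be stated recursively. Suppose that $\lambda^+$ is obtained from $\lambda$ by adding a box with entry $x$. Then
$$\dim[\lambda^+]_a=\dim\Ind[\lambda]_a\cdot\frac{\prod_y(x-y)}{x\prod_{x'\ne x}(x-x')},$$
where $x'$ and $y$ run over the entries of the addable and of the removable boxes of $\lambda$.

The simple modules with $T_0=1$ are exactly those of the finite Hecke algebra. We write $M_a[\lambda]$ for the corresponding representation of $H_{n+2|a|}$. On it the $X_i$ are the Jucys--Murphy elements. Thus, if removing a box with entry $x$ from $\lambda$ leaves $\lambda'$, then
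\begin{equation}\label{eq:box}
M_a[\lambda]\hookrightarrow\chi\rtimes M_a[\lambda'],\qquad\chi(2)=x,
\end{equation}
and the weights of $M_a[\lambda]$ are obtained by removing all boxes one at a time.

\subsection{Theta lifts and parameters}
We say that a representation $\pi$ of $H_m$ satisfies $(\Theta_l)$ if $l\le m$ and $\Hom_{H_m}(C_c^\infty(V_m^{m-l}),\pi)\ne0$. For irreducible $\pi$ this means that $\pi$ has a theta lift to $\Sp_{2(m-l)}$. Clearly $(\Theta_l)$ implies $(\Theta_{l-1})$. We use the same terminology at odd primes.

\begin{lemma}\label{lem:theta}
\begin{enumerate}[(i)]
\item Let $\tau$ be a supercuspidal representation of $\GL_k$, and suppose that $\tau\rtimes\pi$ satisfies $(\Theta_l)$. Then either $\pi$ satisfies $(\Theta_l)$, or $k=1$, $\tau=\nu^{1-l}$ and $\pi$ satisfies $(\Theta_{l-1})$.
\item If $\pi$ is $\hat\kappa_1$, $\hat\kappa_2$, or an irreducible spherical representation at an odd prime, then $\pi\otimes\det$ does not satisfy $(\Theta_1)$.
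\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Frobenius reciprocity applied to Kudla's filtration \cite{Kud86} of the Jacquet module of the Weil representation.

For (ii), recall that irreducible representations of $H_m$ are self-dual \cite{MVW87}, and that $\det$ is not a quotient of $C_c^\infty(V_m^{2m-1})$ by \cite{Ral84}. So it suffices to show that $\pi$ satisfies $(\Theta_0)$. In the spherical case this is standard: the normalized doubling integral of the spherical vectors does not vanish. For $a=1,2$ the representation $\kappa_a$ occurs in the functions on $(L_{2a}/2L_{2a})^a$. Indeed, $\kappa_1$ is trivial on the stabiliser of a non-isotropic vector. For two roots $\alpha,\beta\in E_8$ with $(\alpha,\beta)=1$, the vector $\alpha\wedge\beta$ is fixed by the stabiliser of their classes. Hence $\hat\kappa_a$ embeds in $C_c^\infty(V_{2a}^a)$, and it is a direct summand because it is supercuspidal.
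\end{proof}

The proof of the next Lemma follows the method of Lust and Stevens \cite{LS20}, who work in odd residue characteristic. Let $\mathrm{sp}(k)$ be the irreducible $k$-dimensional representation of $\SL_2$.

\begin{lemma}\label{lem:tame}
\begin{enumerate}[(i)]
\item Let $\sigma$ be compactly induced from an irreducible cuspidal representation of $G_m$ with semisimple label $s$. The Langlands parameter of $\sigma$ is tame, and a generator of tame inertia has the eigenvalues of $s$. The unramified part is $(1\oplus\xi)\otimes(\mathrm{sp}(1)\oplus\mathrm{sp}(3)\oplus\dots\oplus\mathrm{sp}(2a-1))$, where $2a^2$ is the multiplicity of the eigenvalue $1$ of $s$.
\item Let $\pi$ be an irreducible generic representation, with tame parameter, of a split symplectic or special orthogonal group $\mathbf G$ over $\QQ_2$. Then $\pi$ has non-zero vectors of level 2 for some hyperspecial subgroup. Their space has dimension greater than $5$ for $\Sp_4$ and $\SO_5$, greater than $105$ for $\SO_7$, and greater than $525$ for $\SO_8$.
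\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \cite{Lus77}, the characteristic polynomial of $s$ is a product of $(x-1)^{2a^2}$ and of powers $f^{b(b+1)/2}$ of distinct irreducible self-reciprocal polynomials $f$ of even degree $2j$. Such an $f$ labels a cuspidal representation of $\GL_{2j}(\FF_2)$, which has two self-dual supercuspidal lifts $\tau$.

By \cite{Mor93}, which holds in every residue characteristic, the Hecke algebra of $\tau\otimes\sigma$ has two generators, whose parameters are computed in the two adjacent reductive quotients. By \cite{Lus77} they are $2^{j(2b+1)}$ and $2^j$. So $\tau\nu^x\rtimes\sigma$ reduces at $x=(b+1)/2$ for one lift and at $x=b/2$ for the other. For $\tau\in\{1,\xi\}$ the parameters are $2^{2a}$ and $1$, and both reducibility points equal $a$.

By \cite{Moe14}, reducibility at $x$ means that the parameter of $\sigma$ contains $\tau\otimes\mathrm{sp}(k)$ for all positive $k=2x-1,2x-3,\dots$. This accounts for $\lfloor x^2\rfloor$ copies of $\tau$. Since $\lfloor(b+1)^2/4\rfloor+\lfloor b^2/4\rfloor=b(b+1)/2$, these summands exhaust the parameter.

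(ii) The cuspidal support of $\pi$ is generic and has tame parameter. Its general linear factors have depth zero. The parameter of its classical factor is trivial on $\SL_2$, and is a sum of distinct tame irreducible representations of the same sign. For each $f$, one lift is orthogonal and the other symplectic. Hence this parameter is determined by its restriction to inertia, which is given by a regular elliptic class $s$.

Take a hyperspecial subgroup on which the Whittaker character induces a generic character of the finite unipotent group, and let $K^+$ be its congruence subgroup. The Deligne--Lusztig representation attached to $s$ induces to a generic supercuspidal representation. By the computation in (i) with $b=1$, it has the same parameter as the classical factor. The two coincide, up to an outer automorphism, by uniqueness of the generic member of a packet \cite{Ato17}. Thus $\pi^{K^+}\ne0$.

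Let $\lambda$ be the Whittaker functional. By the Iwasawa decomposition, $\lambda(tv)\ne0$ for some $v\in\pi^{K^+}$ and some $t$ in the torus, which must be dominant. Then $tv$ is fixed by the part of $K^+$ in the opposite Borel subgroup. So averaging $tv$ over $K^+$ does not change the value of $\lambda$. Therefore $\pi^{K^+}$ contains a generic representation of $\mathbf G(\FF_2)$.

Such a representation has degree $|\mathbf G(\FF_2)|_{2'}\,|Z|_2/|Z|_{2'}$, where $Z$ is the centraliser of a semisimple element of the dual group \cite[Chapter 8]{Car85}. In rank $n$ the order formula gives $|Z|_{2'}/|Z|_2\le3^n$, with equality only for a torus $(\ZZ/3)^n$. Equality is impossible in our cases, because no element of order 3 is regular. The odd parts of the group orders are $45$, $2835$ and $42525$.
\end{proof}

\subsection{Automorphic forms for $E_8$}
The lattice $E_8$ is alone in its genus and $W(E_8)/{\pm1}=G_4$. So for $p-q$ even, the automorphic forms on $\OO(E_8\otimes\QQ)$ of weight $F_{p,q}$ and level 2 form the $G_4$-module $F_{p,q}$ itself.

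\begin{prop}\label{prop:E8}
For $r=0,1,2,3$ the forms of weight $F_r$ and level 2 generate one automorphic representation $\sigma$, and respectively
$$\sigma_2=M_0[4;-],\quad M_1[2;-],\quad M_0[22;-],\quad M_1[-;2].$$
For $r=4$ they generate two. For the first, $\bar\sigma_2=[2;2]$ and all weights have entries in $-2^{\ZZ}$. For the second, $\bar\sigma_2=:\zeta$ is irreducible of dimension $420$, with cuspidal support on $\GL_2\times\GL_2$.
\end{prop}

\begin{proof}
The stabiliser in $G_4$ of an isotropic vector is $W(D_8)/{\pm1}$. Its unipotent radical consists of the even sign changes, and $G_3=\mathfrak S_8$. The reflection $s_0$ acts on $\Res F_r$ as an odd sign change. Inducing $1$ and $\kappa_1$ from the parabolic subgroup $\mathfrak S_4\wr\mathfrak S_2$ of $\mathfrak S_8$ shows that
$$S^{(8-r,r)}=[3;-],\quad[1;-]_1,\quad[21;-],\quad[-;1]_1,\quad[2;1]\qquad(r=0,\dots,4).$$
For $r\le3$, equation \eqref{eq:Cinv} says that $\Res F_r=S^{(8-r,r)}$ and that $T_0=1$. The irreducible representations with these restrictions, of dimension at most $\dim F_r$, are $[4;-]$, $[2;-]_1$, $[22;-]$ and $[-;2]_1$. Their dimensions are $1,35,300,840$, so they fill $F_r$.

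Since $F_4\cong F_4\otimes\det$, we have $\Res F_4=[2;1]+[1;2]$, with $T_0=1$ on the first summand and $T_0=-1$ on the second. Hence $F_4$ contains $[2;2]$, of dimension 168. The removed boxes have entries $-2$ and $2$, so $X_1=-2$ on this module. The first entry of a weight outside $-2^\ZZ$ could be commuted to the front, so there is none.

Finally, the restriction of $F_4$ to $\SO_8$ is the sum of the two triality conjugates of the space of harmonic quartics. That space decomposes under $W(E_8)$ into irreducibles of degrees 84 and 210 (see the fake degrees in \cite[Chapter 13]{Car85}). Triality preserves $\Omega_8^+(\FF_2)$ and permutes its three characters of degree 210 \cite{ATLAS}. One of them is the restriction of $[11;-]_1$, whose cuspidal support has type $A_1^2$. The other two are therefore supported on the two Levi subgroups $\GL_2\times\GL_2$. They are exchanged by $G_4$, and their sum is $\zeta$.
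\end{proof}

\section{The even cohomology}\label{sec:even}

\begin{prop}\label{prop:even}
For $0\le r\le5$, the space $P^{r,r}$ contains the representation listed in Theorem \ref{thm:main}. In particular $\dim IH^{\rm even}(X^{BB})$ is at least
$$11\cdot1+9\cdot155+7\cdot6664+5\cdot86800+3\cdot220472+44268=1187738 .$$
\end{prop}

\subsection{The theta tower}

\begin{lemma}\label{lem:tower}
Let $\sigma$ be one of the representations of weight $F_r$ in Proposition \ref{prop:E8}. There is an irreducible $\pi\subset L^2_{\rm disc}(H)$, spherical at the odd primes, such that $\pi_\infty$ is as in \S\ref{subsec:auto}(A), $\pi_2$ satisfies $(\Theta_{6-r})$, and
\begin{equation}\label{eq:embed}
\pi_2\hookrightarrow\nu^{r-5}\times\nu^{r-4}\rtimes\sigma_2 .
\end{equation}
\end{lemma}

\begin{proof}
For $r=0$ take $\pi$ trivial. Otherwise, realize $F_r$ as the space of pluriharmonic polynomials $\varphi$ on $E^r$ which transform by $\det^2$ under $\GL_r$. The theta lift of $\sigma$ to $\Sp_{2r}$ contains the forms of weight 6
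$$\sum_{x\in v+2E_8^r}\varphi(x)\,e^{\pi i\,\mathrm{tr}((x,x)Z)/2},\qquad v\in E_8^r,\quad \varphi\in\bar\sigma_2\subset F_r .$$
A non-zero $\varphi$ is quadratic in each vector, and the squares of the roots span $\Sym^2E$. So $\varphi(v)\ne0$ for some tuple of roots $v$. The Fourier coefficient at the Gram matrix of $v$ is a positive multiple of $\varphi(v)$, hence the lift is non-zero. It is cuspidal, because $\varphi$ vanishes on linearly dependent tuples.

Let $\tau$ be an irreducible summand, and lift $\tau$ to $H$. By Rallis' tower formula \cite{Ral84}, the constant terms of this lift along $Q_1$ and $Q_2$ are the lifts of $\tau$ to $\OO(1,9)$ and $\OO(E_8)$, with normalized exponents $\nu^{r-5}$ and $(\nu\circ\det)^{r-9/2}$. The exponents are negative, so the lift is square integrable. The lift to $\OO(E_8)$ maps onto $\sigma$. Hence some irreducible summand $\pi$ embeds in $\nu^{r-5}\times\nu^{r-4}\rtimes\sigma$.

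Each $\pi_v$ is the local theta lift of $\tau_v$. So it is spherical for odd $v$ (see \cite{MVW87}), and $\pi_2$ satisfies $(\Theta_{6-r})$. The component $\pi_\infty$ has trivial infinitesimal character. It contains $1\otimes F^{10}_{r,r}$, which corresponds in the joint harmonics to the lowest type $\det^6$ of $\tau_\infty$.
\end{proof}

\subsection{The fixed vectors}

\begin{proof}[Proof of Proposition \ref{prop:even}]
By \eqref{eq:L2} and (A), each $\pi$ of Lemma \ref{lem:tower} contributes $\pi_2^{K_2}$ to $P^{r,r}$. Its twist by $\det$ at $2$ and $\infty$ contributes $(\pi_2\otimes\det)^{K_2}$ to $P^{5,5}$. We distinguish three cases.

(i) Let $r\le3$ and $\sigma_2=M_a[\lambda]$. Obtain $\lambda^+$ by adding two boxes to the first row of the first partition. Their entries are $2^{4-r}$ and $2^{5-r}$. By \eqref{eq:box}, $M_a[\lambda^+]$ embeds in the right-hand side of \eqref{eq:embed}. Neither these two entries nor their inverses occur in $\lambda$. So the inducing datum appears only once in the Jacquet module, and there is a unique irreducible subrepresentation. Therefore
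$$\pi_2=M_0[6;-],\quad M_1[4;-],\quad M_0[42;-],\quad M_1[2;2].$$
By \eqref{eq:K2}, removing a box gives the first four rows of the table.

Now let $r=4$. We have $\sigma_2\hookrightarrow\tau_1\times\dots\times\tau_j\rtimes1$, where the $\tau_i$ are four characters in $\xi\nu^\ZZ$ or two supercuspidal representations of $\GL_2$. They can be commuted past $\nu^{-1}$ and $1$ in \eqref{eq:embed}. Hence
\begin{equation}\label{eq:embed2}
\pi_2\hookrightarrow\tau_1\times\dots\times\tau_j\rtimes\pi'
\end{equation}
for an irreducible representation $\pi'$ of $H_2$. By Lemma \ref{lem:theta}(i), $\pi'$ satisfies $(\Theta_2)$, so it is trivial.

(ii) Let $\bar\sigma_2=[2;2]$. Each weight of $\pi_2$ has two positive and four negative entries. We apply Lusztig's reduction theorem \cite{Lus89} and deform the parameter from 2 to 1, as in \cite[\S4]{Sol12}. This preserves the restriction to the finite subalgebra $\langle T_0,T_2,\dots,T_6\rangle$. The result is a representation of $\ZZ^6\rtimes W(B_6)$, induced from $\ZZ^6\rtimes(W(B_2)\times W(B_4))$. On the inducing module, $\ZZ^6$ acts by the signs $(1,1,-1,-1,-1,-1)$. The group $W(B_2)$ acts by $[2;-]$, because of \eqref{eq:embed2}. The group $W(B_4)$ acts by $[2;2]$, because of \eqref{eq:embed}.

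The element $s_0$ is now the product of the first translation and the first sign change. So it acts by $1$ if the first coordinate belongs to the $B_2$-block. If the first coordinate belongs to the $B_4$-block, $s_0$ acts by $1$ on the summand $[2;1]$ of $[2;2]$ and by $-1$ on $[1;2]$. Writing a dot for the induction product, Pieri's rule gives
\begin{align*}
(\Res\bar\pi_2)^{s_0=1}&=[1;-]\cdot[2;2]+[2;-]\cdot[2;1]=[3;2]+[21;2]+[4;1]+[31;1]+[22;1],\\
(\Res\bar\pi_2)^{s_0=-1}&=[2;-]\cdot[1;2]=[3;2]+[21;2].
\end{align*}
By \eqref{eq:K2} we obtain the row $(5,5)$, and the row $(4,4)$ except for $\vartheta$.

(iii) Let $\bar\sigma_2=\zeta$. Since $\Res\zeta=0$, Mackey's formula shows that $\Ind\zeta$ has two irreducible constituents. By \eqref{eq:embed}, one of them occurs in $\Res\bar\pi_2$. We call it $\vartheta$.

By \eqref{eq:embed2} and the geometric lemma, $H_2$ acts trivially on all those constituents of the Jacquet module of $\pi_2$ for $\GL_2^2\times H_2$ which are supercuspidal on $\GL_2^2$. Every constituent of $\Res\bar\pi_2$ is detected there. Hence $s_0=1$ on $\Res\bar\pi_2$, and $G_1$ acts trivially on the cuspidal part of the Harish-Chandra restriction of $\vartheta$ to $\GL_2^2\times G_1$. In particular $\vartheta\not\cong\vartheta\otimes\epsilon$. As $\zeta\cong\zeta\otimes\epsilon$, we get $\Ind\zeta=\vartheta+\vartheta\otimes\epsilon$. Thus the condition on $G_1$ characterizes $\vartheta$, and $\dim\vartheta=527\cdot210=110670$.
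\end{proof}

\section{The odd cohomology}\label{sec:odd}

\begin{prop}\label{prop:odd}
If $p+q$ is odd, then $P^{p,q}$ embeds in the representation listed in Theorem \ref{thm:main}, and it vanishes if none is listed. In particular
$$\dim IH^{\rm odd}(X^{BB})\le8\cdot868+4\cdot187+4\cdot5425=29392 .$$
\end{prop}

Throughout this Section, $\pi\subset L^2_{\rm disc}(H)$ is irreducible, with $\pi_\infty=\calB_{p,q}$ and $\pi_f^K\ne0$.

\subsection{General setting}
We use Arthur's multiplicity formula (\cite{Art13}, \cite{Tai19}) for special orthogonal and symplectic groups which are split at all finite places. It attaches to $\pi$ a formal sum $\psi=\bigoplus\mu_i[d_i]$ of distinct terms. Here $\mu_i$ is a self-dual cuspidal representation of $\GL_{n_i}$, symplectic for even $d_i$ and orthogonal for odd $d_i$, and $\sum n_id_i=12$. The infinitesimal character of $\psi$ is $(\pm5,\dots,\pm1,0,0)$. Since $\calB_{p,q}$ lies in the Adams--Johnson packet of $\psi$, some $d_i$ equals the even number $11-p-q$.

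Local packets at finite places are multiplicity free \cite{Moe11}. The semisimplified local parameter of $\psi$ is that of the cuspidal support of any member of the packet \cite{Moe09}. A parameter with all $d_i=1$ has a generic member at each finite place. If its component group is trivial, every member of its global packet is automorphic.

The newforms of level dividing 4, trivial character and weight at most 10 are the following. In level 4 there are $f_6=\eta(2z)^{12}$ and $g_{10}$. Both are supercuspidal at 2, with inertia acting by the two primitive cube roots of unity. In level 2 there are $f_8=\eta(z)^8\eta(2z)^8$ and $f_{10}$, with second coefficients $-8$ and $16$. Their components at 2 are $\xi\,\mathrm{St}$ and $\mathrm{St}$. We put $\Sigma=\Sym^2f_6$; the unramified part of its parameter at 2 is $\xi$.

\subsection{Arthur parameters}

\begin{lemma}\label{lem:params}
The parameter $\psi$ is one of
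$$f[2]\oplus[7]\oplus[1],\qquad f[2]\oplus f_6[2]\oplus[3]\oplus[1],\qquad\Sigma\oplus f_8[2]\oplus[5],\qquad f_8[4]\oplus[3]\oplus[1],$$
where $f\in\{f_{10},g_{10}\}$.
\end{lemma}

\begin{proof}
The $\mu_i$ are unramified at the odd primes. Since $\Res\bar\pi_2\ne0$, the cuspidal support of $\pi_2$ has depth zero, contains an unramified character $\chi$, and has orthogonal factor as in Lemma \ref{lem:tame}(i). So the parameter at 2 is tame and contains $\chi\oplus\chi^{-1}$. No non-trivial Dirichlet character is tame at 2 and unramified elsewhere. Hence all central characters are trivial. Consequently $\mu_i=1$ if $n_i=1$, and $\mu_i$ is one of the four newforms if $n_i=2$.

We treat larger constituents by one method. We regard a constituent, or a sum of two, as a parameter with trivial component group for a smaller group. We then take the generic member at 2 and unramified members at the odd primes. Packets are stable under the adjoint group, so Lemma \ref{lem:tame}(ii) produces automorphic forms of level 2.

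If $n_i=3$, we get a cusp form on $\Gamma(2)$ of weight at most 6. It is $\eta^{12}$, so $\mu_i=\Sigma$. Suppose that $\mu_i$ is orthogonal with $n_i=4$ and infinitesimal character $(\pm a,\pm b)$, where $5\ge a>b\ge0$. We get cusp forms on $\Gamma(2)$ of weights $a\pm b+1$. This forces $a=5$ and $b=0$. Then $\mu_i$ is a twist of $f_6\times f_6$, which is not cuspidal.

Let $\mu^n$ denote a constituent of dimension $n$, and $g$ one of the four newforms. Since some $d_i$ is even, there remain three ways in which a further constituent could occur.
\begin{enumerate}[(i)]
\item $\psi=g[2]\oplus\psi'$, with $\psi'$ equal to $\mu^8$, $\mu^7\oplus[1]$ or $\mu^5\oplus\Sigma$. Then $\psi'$ gives level 2 forms on $\SO(E_8)$ of weight $F_0$, $F_1$ or $F_2$. These spaces have dimension at most $300<525$.
\item $\psi=\mu^6[2]$, where $\mu^6$ has infinitesimal character $\pm(\frac92,\frac52,\frac12)$. It gives level 2 forms on $\SO(E_7)$ of highest weight $(2,1,0)$. The lattice $E_7$ is alone in its genus and $W(E_7)/{\pm1}=\SO_7(\FF_2)$. So this space has the dimension of the weight representation, which is 105.
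\item $\psi$ is $g[2]\oplus\mu^5\oplus[3]$, or the sum of $\mu^4[2]$ and one of $[3]\oplus[1]$, $\Sigma\oplus[1]$, $g[2]$. The positive part of the infinitesimal character of $\mu^5$ is $(3,2)$, $(5,2)$ or $(5,4)$. That of $\mu^4$ is $(\frac52,\frac12)$, $(\frac72,\frac32)$, $(\frac92,\frac12)$ or $(\frac92,\frac52)$. On $\Sp_4$ or $\SO_5$ we get Siegel cusp forms of genus 2, level 2 and weight $\Sym^j\otimes\det^k$, with $(j,k)=(0,4),(2,4),(0,6)$ or $(4,4)$. By the formulas of Igusa and Tsushima (see \cite{CGG15}), these spaces have dimensions $0,0,5,5$.
\end{enumerate}
Each case contradicts Lemma \ref{lem:tame}(ii).

So $\psi$ is built from $1$, $\Sigma$ and the four newforms. The infinitesimal character leaves the listed parameters, together with $f_6[6]$ and $\Sigma\oplus f_6[4]\oplus[1]$. At 2 the unramified parts of these two are $0$ and $1\oplus\xi$, which do not contain $\chi\oplus\chi^{-1}$.
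\end{proof}

\subsection{Cuspidal terms}

\begin{lemma}\label{lem:cuspidal}
If $\pi$ is cuspidal, then $(p,q)=(7,0)$ and $\pi_2=M_{-2}[-;11]$.
\end{lemma}

\begin{proof}
Let $[2l-1]$ be the longest summand of $\psi$ with trivial $\mu_i$, so that $l\ge2$. The partial standard $L$-function of $\pi$ has a pole at $s=l$. Indeed, the only factor evaluated inside the critical strip is $L(\frac12,f_8)$, and it is non-zero because $f_8$ is positive on the imaginary axis. By \cite[Theorem 1.1]{GJS09}, such a pole implies that the twist of $\pi$ by $\det$ at some even set $T$ of places has a non-zero theta lift to $\Sp_{2(6-l)}$.

The $\OO(10)$-types of a lift from this group have at most $6-l\le4$ rows, while $\calB_{p,q}$ contains one with $p\ge5$ rows. So $\infty\in T$. No odd prime lies in $T$, by Lemma \ref{lem:theta}(ii). Hence $2\in T$, that is, $\pi_2\otimes\det$ satisfies $(\Theta_l)$.

Next we find the orthogonal factor of the cuspidal support of $\pi_2$. Its label $s$ has the eigenvalue $1$ with multiplicity $2a^2$, and each primitive cube root of unity with multiplicity $b(b+1)/2$. The sum $a+b(b+1)/2$ is even because the group is split. We compare with Lemmas \ref{lem:tame}(i) and \ref{lem:params}.
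\begin{itemize}
\item For the first two shapes of $\psi$, the character $\xi$ does not occur and $b(b+1)/2\le4$. So $a=b=0$.
\item For the third, $|a|=b=1$.
\item For the fourth, $b=0$ and $|a|\in\{0,2\}$.
\end{itemize}
Thus the factor is some $\hat\kappa_a$. The other factors are unramified characters and supercuspidal representations $\tau_i$ of $\GL_2$. We can therefore write $\pi_2\hookrightarrow\tau_1\times\dots\times\tau_j\rtimes\pi'$, with $\pi'$ as in \S\ref{subsec:hecke}.

By Lemma \ref{lem:lefschetz}, $s_0=1$ on $\Res\bar\pi_2$, and this passes to Jacquet modules. So $\pi'=M_a[\alpha;\beta]$. By Lemma \ref{lem:theta}(i), $\pi'\otimes\det$ satisfies $(\Theta_l)$. In all four parameters, the largest power of $\nu$ which occurs is $\nu^{l-1}$. Hence the entries of $\alpha$ are at most $2^{l-1}$, and they are strictly smaller outside the first row.

We now remove boxes using \eqref{eq:box}: first those of $\beta$, then those of $\alpha$, row by row from the bottom. By Lemma \ref{lem:theta}(i), the current index $l'$ of the condition $(\Theta_{l'})$ can drop, by one, only at a box with entry $2^{l'-1}$. So it is still $l$ when we reach the first row of $\alpha$. After that it can fall below 1 only at a box with entry 1.
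\begin{itemize}
\item If $a=0$, then $\alpha\neq\varnothing$ because $\nu^{l-1}$ occurs. We stop before the last box, and find that the character $\det$ of $H_1$ satisfies $(\Theta_1)$. This is false.
\item If $a>0$, we find that $\hat\kappa_a\otimes\det$ satisfies $(\Theta_1)$, against Lemma \ref{lem:theta}(ii).
\item If $a=-1$, then $l=3$ and $\alpha$ has two boxes, so its entries are at most 1. We reach a representation of $H_2$ satisfying $(\Theta_3)$, which is impossible.
\end{itemize}
Hence $a=-2$ and $\psi=f_8[4]\oplus[3]\oplus[1]$, which gives $(p,q)=(7,0)$. Removing the parameter of $\hat\kappa_{-2}$ leaves $\xi\nu^{\pm1}$ and $\xi\nu^{\pm2}$. Therefore $\alpha=\varnothing$ and $\beta=(1,1)$.
\end{proof}

\subsection{Residual terms}

\begin{lemma}\label{lem:residual}
If $\pi$ is residual, then $(p,q)$ is $(7,0)$, $(9,0)$ or $(8,1)$. In the first case $\pi_2=M_{-2}[-;11]$. In the other two, the residual part of $P^{p,q}$ embeds in the representation listed in Theorem \ref{thm:main}.
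\end{lemma}

\begin{proof}
By the induced character formula and \cite{HS83}, the exponents of \eqref{eq:standard} along $Q_1$ are at least $(p-q-k)/2=p-5\ge0$. The cuspidal exponents of a square integrable form are negative. So the constant terms of $\pi$ along $Q_1$ and $Q_0$ vanish, and the constant term along $Q_2$ is cuspidal.

By uniqueness of Langlands data, this constant term embeds the $\calB_{p,q}$-isotypic residual spectrum in a sum of representations $\tau\nu^{-k/2}\rtimes\sigma$. Here $\tau$ is cuspidal of weight $p-q+1$, and $\sigma$ is automorphic on $\OO(E_8)$ of weight $F_{p-1,q}$.

Consider $K$-fixed vectors. At a cusp of type II they vanish, by \eqref{eq:Cinv} and because $S_2(\Gamma(2))=0$. At a cusp of type I they require a cusp form on $\Gamma_0(2)$. So $\tau$ is $f_8$ or $f_{10}$, and $(p,q)$ is one of the three stated pairs. The respective weights of $\sigma$ are $\wedge^2E\otimes\det$, $\det$ and $F_1\otimes\det$. In each case there is a single pair $(\tau,\sigma)$. Since \eqref{eq:standard} contains $\calB_{p,q}$ once, the residual part of $P^{p,q}$ embeds in the $K_2$-fixed vectors of the socle of
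$$J=\tau_2\nu^{-k/2}\rtimes\sigma_2 .$$

For $(7,0)$ we have $J\subset\xi\nu^{-1}\times\xi\nu^{-2}\rtimes\hat\kappa_{-2}$. The weight $(-2,-4)$ occurs once, so the socle is irreducible. By \eqref{eq:box} it is $M_{-2}[-;11]$.

In the other cases $\tau_2\nu^{-1/2}\subset\chi_1\times\chi_2$, and $\sigma_2\otimes\det=M_a[\lambda]$ by Proposition \ref{prop:E8}. The data are
\begin{center}
\begin{tabular}{c|c|c|c|c}
$(p,q)$&$(\chi_1(2),\chi_2(2))$&$[\lambda]_a$&$[\lambda^+]_a$&$\Ind[\lambda]_a-[\lambda^+]_a$\\ \hline \rule{0pt}{2.5ex}
$(9,0)$&$(1,2)$&$[4;-]$&$[41;-]$&$[5;-]+[4;1]$\\
$(8,1)$&$(-1,-2)$&$[2;-]_1$&$[2;1]_1$&$[3;-]_1+[21;-]_1$
\end{tabular}
\end{center}
where $\lambda^+$ is obtained by adding the box with entry $\chi_2(2)^{-1}$. Dualizing \eqref{eq:box} gives a surjection $\chi_2\rtimes M_a[\lambda]\to M_a[\lambda^+]$. Let $R$ be its kernel, so that $\bar R$ is the last column.

Every irreducible subrepresentation of $J\otimes\det$ has a weight whose entries all have absolute value at least 1. Every weight of $\chi_1\rtimes M_a[\lambda^+]$ has an entry $\pm\frac12$. Therefore the socle of $J\otimes\det$ lies in $\chi_1\rtimes R$.

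We realize this induction with an isotropic line in the summand $U$ of $N$. The hyperspecial group $\OO((U(2)\oplus E_8(-2))\otimes\ZZ_2)$ of the Levi factor maps onto $G$, with kernel inside $K_2$. So evaluation at the identity is a $G$-map from the $K_2$-fixed vectors of the socle of $J$ to $\epsilon\otimes\bar R$.

This map is injective. Indeed, a $K_2$-fixed vector of $J$ is determined by its values at the 527 cusps of type I, which are represented by elements of this hyperspecial group. Each value is the tensor product of a vector of $\sigma_2$ and the Iwahori-fixed vector of the twisted Steinberg representation in $\chi_1\times\chi_2$. The latter function does not vanish at the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
By Lemmas \ref{lem:cuspidal} and \ref{lem:residual}, only the type $(7,0)$ remains. There $\pi_\infty=\calB_{7,0}$ and $\pi_2=M_{-2}[-;11]$, and $\psi=f_8[4]\oplus[3]\oplus[1]$ by Lemma \ref{lem:params}. So $\pi$ is unique up to isomorphism.

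No $\pi_v$ is isomorphic to its twist by $\det$; at odd primes this holds because the Satake parameter has the eigenvalue 1. Hence $\pi$ stays irreducible on the special orthogonal group, and its multiplicity is at most that of the restriction. The latter is at most one by the multiplicity formula, since $\psi$ has a summand of odd dimension. Finally $\pi_2^{K_2}=[-;1]_{-2}=\epsilon\otimes[1;-]_2$. The numerical bound follows from (B).
\end{proof}

\section{Intersection cohomology of the moduli spaces $M_h$}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:euler}, \ref{prop:even} and \ref{prop:odd} give
$$1158346=\dim IH^{\rm even}(X^{BB})-\dim IH^{\rm odd}(X^{BB})\ge1187738-29392=1158346 .$$
Hence all inclusions in Propositions \ref{prop:even} and \ref{prop:odd} are equalities. The Betti numbers follow from the Lefschetz decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polarized}]
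We have $M_h^{BB}=X^{BB}/W_h$, so $IH^*(M_h^{BB})=IH^*(X^{BB})^{W_h}$. The Lefschetz class is invariant, which gives the formula. The canonical forms of a smooth projective model are the square integrable holomorphic 10-forms, so (i) follows.

For (ii), we must decide when the sign character of $W_h$ occurs in $[5;-]+[4;1]$. This module lies in the permutation module $\Ind[4;-]$ on the non-zero isotropic vectors, hence in $\CC[A]$. Suppose that $R_h$ contains roots $\alpha$, $\beta$ and $\alpha+\beta$. Every element of $A$ is orthogonal to one of them, and so it is fixed by a reflection. Thus the sign character does not occur in $\CC[A]$.

The case $R_h=\varnothing$ is clear, so let $R_h=kA_1$ with $k\ge1$. The classes of the roots lie in a five-dimensional subspace of $A$ on which the bilinear form vanishes. Its isotropic vectors form a hyperplane, which lies in exactly two maximal isotropic subspaces. Every reflection of $W_h$ exchanges these two. So $W_h$ acts by the sign on the difference of their characteristic functions.

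This difference lies in $\Ind[4;-]=[5;-]+[41;-]+[4;1]$. It also lies in a quotient of the permutation module on maximal isotropic subspaces, which is $\bigoplus_i[5-i;i]$. Hence it lies in $[5;-]+[4;1]$.
\end{proof}

\begin{remark}
The variety $M_h$ has only finite quotient singularities, and its boundary has codimension 9. So Theorem \ref{thm:polarized} also gives ordinary cohomology groups:
$$H^i(M_h)=IH^i(M_h^{BB})\qquad\text{for }0\le i\le8 .$$
We have not computed the cohomology of the smaller open subset of $M_h$ which parametrizes smooth Enriques surfaces with $h$ ample.
\end{remark}

\end{document}
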